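\documentclass[11pt,reqno]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}
\title[Embedded eigenvalues and potential wells]
{Absence of embedded eigenvalues for relativistic Schr\"odinger operators with potential wells of arbitrary shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

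\begin{abstract}
We consider massive and massless relativistic Schr\"odinger operators whose potential is a constant multiple of the indicator function of a compact set. We prove that if this set encloses no cavity, then there are no positive eigenvalues and the positive spectrum is purely absolutely continuous. This holds for every coupling constant of either sign, every mass, every fractional order and every dimension, with no symmetry or regularity of the set. The topological condition cannot be dropped, since every positive energy is an eigenvalue for some well shaped as a spherical shell. The proof rests on a unique continuation theorem for a solution of the Helmholtz equation attached to the eigenfunction. From the same theorem we obtain the exact decay rate of all bound states, including the excited ones, of a massive particle in a well without cavities. We also treat unbounded wells, wells of variable depth, and complete Bernstein functions of the Laplacian.

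\medskip
\noindent
2020 {\it MS Classification}: Primary 35P25, 81Q10; Secondary 35B60, 35R11, 47A40
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This paper is concerned with the question whether a potential well can bind a relativistic particle at an energy lying above its rim. We show that this can happen only if the well encloses a cavity. The tool we develop is a replacement for unique continuation from infinity, and it also gives lower bounds on eigenfunctions which change sign.

We work with the operators
\begin{equation}\label{H}
H_{m,\alpha}=L_{m,\alpha}-v\mathbf 1_{\cK},\qquad L_{m,\alpha}=(-\Delta+m^{2/\alpha})^{\alpha/2}-m,
\end{equation}
on $L^2(\R^d)$, where $0<\alpha<2$, $m\geq0$, $d\geq 1$, $v\in\R$, and $\cK\subset\R^d$ is a Borel set. The potential is a well if $v>0$ and a barrier if $v<0$. For bounded $\cK$ the essential spectrum is $[0,\infty)$, and the bottom of the spectrum has been studied in detail. The fall-off of the ground state was found in \cite{CMS,KL17}, and for spherical wells Ascione and L\H{o}rinczi \cite{AL} described it at all distances through exit and entrance times of the underlying L\'evy process. These arguments depend on positivity. They do not reach the positive spectrum, and they give no lower bounds for excited states.

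For the Laplacian, Kato's theorem \cite{K59} excludes positive eigenvalues for bounded potentials which are $o(1/|x|)$. For relativistic operators much less is known. Positive eigenvalues have been excluded for the Coulomb potential \cite{H77}, and more generally under virial conditions on $x\cdot\nabla V$ or smallness conditions on $V$. The closest earlier work is that of Ishida, L\H{o}rinczi and Sasaki \cite{ILS}; see also \cite{RU}. A deep well meets neither kind of condition. Embedded eigenvalues generated by potentials of unbounded support were constructed in \cite{LS17,C20}. The same problem arises in scattering theory for the fractional Helmholtz equation, where well-posedness is known at high frequency or outside an exceptional set \cite{QXZ,ZCV}. Zilberberg, Cakoni and Vogelius \cite{ZCV} state it as an open question whether embedded eigenvalues are absent, even for compactly supported potentials.

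Our aim is to settle this for the operators \eqref{H} under a purely topological condition. We call a bounded connected component of $\R^d\setminus\cK$ a \emph{cavity} of the compact set $\cK$.

The idea is best seen by comparison with the classical case. There an eigenfunction $\varphi$ at energy $\lambda>0$ solves the Helmholtz equation outside the well, so it vanishes near infinity by Rellich's theorem, and then everywhere by unique continuation. For a non-local operator the first step fails, since the values inside the well produce a tail outside it. We therefore write $L_{m,\alpha}=\Phi(-\Delta)$, $\lambda=\Phi(k^2)$, and pass to the function $w$ defined by
\begin{equation*}
\varphi=\Psi(-\Delta)w,\qquad \Psi(z)=\frac{z-k^2}{\Phi(z)-\lambda}.
\end{equation*}
It solves the Helmholtz equation outside $\cK$, hence it vanishes there if there are no cavities. Now the second step is in question, because inside the well $w$ satisfies the non-local equation
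\begin{equation}\label{inside}
-\Delta w-k^2w-v\Psi(-\Delta)w=0 .
\end{equation}
Our main observation is that one should apply the virial argument to \eqref{inside} rather than to the eigenvalue equation. As $w$ and $\nabla w$ both vanish outside $\cK$, the edge of the well contributes nothing, however rough it is, and we get
\begin{equation}\label{keyintro}
\int_{\R^d}\Big(k^2+v\big(\Psi(|\xi|^2)-|\xi|^2\Psi'(|\xi|^2)\big)\Big)|\widehat w(\xi)|^2d\xi=0 .
\end{equation}
The function $\Psi$ is positive and concave. Thus for $v>0$ the weight in \eqref{keyintro} is positive, and $w=0$.

We obtain the following results.
\begin{trivlist}
\item[\, (1)]
\emph{Unique continuation.} In Theorem \ref{thm:uc} we prove, for an arbitrary Borel set $\cK$, that if $w$ vanishes outside $\cK$, then $\varphi=0$. At positive energies the kinetic term may be any complete Bernstein function of the Laplacian.

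\item[\, (2)]
\emph{Absence of embedded eigenvalues.} Our main result, Theorem \ref{thm:main}, says that if $\cK$ is compact and has no cavities, then $H_{m,\alpha}$ has no positive eigenvalues for any $v\in\R$. The set $\cK$ need not be connected, and its boundary may have positive measure. The theorem also covers unbounded wells lying in a cone. For compact $\cK$ it follows that the positive spectrum is purely absolutely continuous and that the scattering problem is uniquely solvable at every positive energy (Corollary \ref{cor:ac}).

\item[\, (3)]
\emph{The role of cavities.} Theorem \ref{thm:shell} shows that the hypothesis cannot be removed: for all $d,m,\alpha$ and $\lambda>0$ there is a well supported in a spherical shell for which $\lambda$ is an eigenvalue.

\item[\, (4)]
\emph{Decay of excited states.} For $m>0$ and a well without cavities, we show in Theorem \ref{thm:decay} that every eigenfunction with a negative eigenvalue is asymptotic to the free resolvent kernel times an amplitude which is not identically zero.

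\item[\, (5)]
\emph{Wells of variable depth.} In Theorem \ref{thm:var} the depth is allowed to vary slowly, and to take unrelated values on separate pieces of the well. In Theorem \ref{thm:Lp} we allow, for $\alpha\geq1$, rough perturbations inside the well. For $\alpha>1$ this includes smooth potentials of any depth.
\end{trivlist}

Several ingredients are known. The comparison of a fractional Helmholtz equation with the classical one appears in \cite[App. A]{DGM} and \cite{Z26}, and the fact that $\Psi$ is a complete Bernstein function is central to Kwa\'snicki's work \cite{K11} on the half-line. For $m=0$ and $\alpha=1$, the function $w$ is the vertical average used by John \cite{J50} in his uniqueness theorem for water waves; see also \cite{Ku17}. In that subject McIver \cite{M96} found trapped modes when a part of the free surface is enclosed, which parallels (3). The multiplier $x\cdot\nabla w+cw$ is the classical one of Rellich and Pohozaev. What we add is its use for \eqref{inside}, combined with the concavity of $\Psi$.

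Section 2 collects the facts we need on the free operators, and Section 3 contains the unique continuation theorem. In Section 4 we apply it to the positive spectrum, and in Section 5 to bound states. Section 6 deals with variable depth.

\section{Preliminaries}
\subsection{Kinetic terms and notation}
We write $\langle\cdot,\cdot\rangle$ for the scalar product of $L^2(\R^d)$, $\widehat f$ for the unitary Fourier transform, $\cB_R$ for the open ball of radius $R$ about the origin, and $\cK^c=\R^d\setminus\cK$. In integrals with respect to $d\xi$ the letter $z$ stands for $|\xi|^2$. Throughout,
\begin{equation*}
s=\alpha/2,\qquad M=m^{1/\alpha},\qquad \Phi_{m,\alpha}(z)=(z+M^2)^s-m,\quad z\geq -M^2.
\end{equation*}
By a \emph{complete Bernstein function} we mean a function $\Phi\not\equiv0$ of the form
\begin{equation}\label{cbf}
\Phi(z)=bz+\int_{(0,\infty)}\frac{z}{z+t}\,\mu(dt),\qquad z\geq0,
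\end{equation}
where $b\geq0$ and $\mu$ is a positive measure with $\int(1+t)^{-1}\mu(dt)<\infty$; see \cite{SSV}. The Fourier multiplier $\Phi(-\Delta)$ is self-adjoint on $\{f\in L^2:\Phi(|\cdot|^2)\widehat f\in L^2\}$, and so is $\Phi(-\Delta)+V$ for bounded real $V$. These operators commute with complex conjugation.

The formula $\zeta^s=\frac{\sin\pi s}{\pi}\int_0^\infty\frac{\zeta}{\zeta+t}\,t^{s-1}dt$ shows that $\Phi_{m,\alpha}$ satisfies \eqref{cbf}, even for all $z\geq-M^2$, with
\begin{equation}\label{mu}
b=0,\qquad \mu(dt)=\frac{\sin\pi s}{\pi}\,\frac{(t-M^2)^s}{t}\,\mathbf 1_{\{t>M^2\}}dt.
\end{equation}
For $\Phi=\Phi_{m,\alpha}$ and $\lambda\in\R$ we put
\begin{equation}\label{zl}
z_\lambda=\begin{cases}(m+\lambda)^{1/s}-M^2&\mbox{if }\lambda>-m\\ -M^2&\mbox{if }\lambda\leq-m,\end{cases}
\end{equation}
so that $\Phi(z_\lambda)=\max\{\lambda,-m\}$. For a general $\Phi$ and $0<\lambda<\sup\Phi$ we define $z_\lambda>0$ by $\Phi(z_\lambda)=\lambda$. When $\lambda>0$ we also write $z_\lambda=k^2$, with $k>0$.

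\subsection{Rellich type theorems}
Distributional solutions of $\Delta w+cw=0$, $c\in\R$, are real analytic. We will use the following two results.

\begin{proposition}\label{prop:rellich}
Let $k>0$ and let $w\in L^2(\cD)$ solve $\Delta w+k^2w=0$ in $\cD$. Then $w=0$ in either of the following cases:
\begin{enumerate}
\item $\cD$ is the exterior of a ball {\rm (Rellich \cite{R43})};
\item $d\geq2$ and $\cD=\{x\in\R^d:x_d<c|x|\}$ with $0<c<1$ {\rm (Bonnet-Ben Dhia, Fliss, Hazard and Tonnoir \cite{BFHT})}.
\end{enumerate}
\end{proposition}

\subsection{The free resolvent}
Let $\lambda\in\R$. The function $\zeta\mapsto(\zeta^s-m-\lambda)^{-1}$ is meromorphic in $\mathbb C\setminus(-\infty,0]$ and is $O(|\zeta|^{-s})$ at zero and at infinity. It has one simple pole if $\lambda>-m$, and none otherwise. Cauchy's formula on a keyhole contour therefore gives, for $z>0$, $z\neq z_\lambda$,
\begin{equation}\label{res}
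\frac1{\Phi_{m,\alpha}(z)-\lambda}=\frac{a_\lambda}{z-z_\lambda}+\int_{M^2}^\infty\frac{\sigma_\lambda(t)}{z+t}\,dt,\qquad
\sigma_\lambda(t)=\frac{\sin\pi s}{\pi}\,\frac{(t-M^2)^s}{|(t-M^2)^se^{i\pi s}-m-\lambda|^2}.
\end{equation}
Here $a_\lambda=1/\Phi_{m,\alpha}'(z_\lambda)>0$ if $\lambda>-m$, and $a_\lambda=0$ otherwise.

For $t>0$ let $Y_t(|x|)$ be the convolution kernel of $(t-\Delta)^{-1}$. It is a positive multiple of $|x|^{1-d/2}K_{d/2-1}(\sqrt t|x|)$, where $K_\nu$ is the modified Bessel function, and its integral is $1/t$. We have
\begin{equation}\label{yukawa}
Y_t(r)=\frac{e^{-\sqrt t\,r}}{2\sqrt t}\quad(d=1),\qquad
Y_t(r)=c_d\int_{\sqrt t}^\infty e^{-rp}(p^2-t)^{\frac{d-3}2}dp\quad(d\geq2),
\end{equation}
with $c_d>0$. Define
\begin{equation}\label{Q}
Q_\lambda(r)=\int_{M^2}^\infty Y_t(r)\sigma_\lambda(t)\,dt.
\end{equation}
This function is strictly positive and decreasing. If $\lambda\neq0$, then letting $z\downarrow0$ in \eqref{res} shows that $\int\sigma_\lambda(t)t^{-1}dt<\infty$. Hence $Q_\lambda(|\cdot|)\in L^1(\R^d)$, and convolution with it is the Fourier multiplier given by the integral in \eqref{res}.

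\section{Unique continuation for potential wells}
\subsection{Reduction to the Helmholtz equation}
In this section we work under the following condition.

\medskip
\noindent
\textbf{Assumption (A).} \emph{Either $\Phi$ is a complete Bernstein function and $0<\lambda<\sup\Phi$, or $\Phi=\Phi_{m,\alpha}$ with $m>0$ and $\lambda<0$.}

\medskip
\noindent
Define
\begin{equation*}
g(z)=\frac{\Phi(z)-\lambda}{z-z_\lambda},\qquad \Psi(z)=\frac1{g(z)},\qquad z\geq0,
\end{equation*}
extended by continuity at $z_\lambda$. Note that
\begin{equation}\label{psi0}
z_\lambda=\lambda\Psi(0).
\end{equation}
The first part of the next lemma is a standard property of complete Bernstein functions \cite{K11,SSV}. We include the short proof.

\begin{lemma}\label{lem:psi}
Under Assumption {\rm (A)}, the function $\Psi$ is strictly positive, continuous, non-decreasing and concave on $[0,\infty)$, and smooth on $(0,\infty)$. In particular,
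\begin{equation}\label{tangent}
\Psi(z)-z\Psi'(z)\geq\Psi(0)>0,\qquad z>0.
\end{equation}
If $\Phi=\Phi_{m,\alpha}$ and $\lambda>0$, then moreover
\begin{equation}\label{psibounds}
z\Psi'(z)\leq(1-s)\Psi(z),\qquad \Psi(z)\leq s^{-1}(z+k^2+2M^2)^{1-s}.
\end{equation}
\end{lemma}
\begin{proof}
If $\Phi(z_\lambda)=\lambda$, then \eqref{cbf} gives
\begin{equation}\label{stieltjes}
g(z)=b+\int_{(0,\infty)}\frac{\gamma(dt)}{z+t},\qquad\mbox{where}\quad\gamma(dt)=\frac{t}{z_\lambda+t}\,\mu(dt).
\end{equation}
The measure $\gamma$ is positive; for $\lambda<0$ this follows from \eqref{mu} and $z_\lambda\geq-M^2$. In the remaining case $\lambda<-m$, the same representation holds after adding to $\gamma$ an atom of mass $|\lambda|-m$ at $M^2$. Since $g(0)=\lambda/z_\lambda$ is finite, $g$ is positive, continuous and non-increasing on $[0,\infty)$, and smooth on $(0,\infty)$. By the Schwarz inequality,
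\begin{equation*}
2g'(z)^2=2\Big(\int\frac{\gamma(dt)}{(z+t)^2}\Big)^2\leq\int\frac{\gamma(dt)}{z+t}\int\frac{2\gamma(dt)}{(z+t)^3}\leq g(z)g''(z).
\end{equation*}
Hence $\Psi''=(2g'^2-gg'')/g^3\leq0$. Inequality \eqref{tangent} says that the tangent at $z$ lies above the graph at $0$.

For $\Phi=\Phi_{m,\alpha}$ and $\lambda>0$ we have
\begin{equation*}
g(z)=s\int_0^1\big(\theta z+(1-\theta)k^2+M^2\big)^{s-1}d\theta.
\end{equation*}
Thus $-zg'(z)\leq(1-s)g(z)$ and $g(z)\geq s(z+k^2+2M^2)^{s-1}$, which is \eqref{psibounds}.
\end{proof}

For $\varphi\in L^2(\R^d)$ we call $w=g(-\Delta)\varphi$ the \emph{companion} of $\varphi$ at energy $\lambda$. As $g$ is bounded, $w\in L^2(\R^d)$, and $w$ is real if $\varphi$ is.

\begin{lemma}\label{lem:comp}
Let Assumption {\rm (A)} hold, let $V$ be bounded, and suppose that $(\Phi(-\Delta)+V)\varphi=\lambda\varphi$. Then the companion $w$ belongs to the Sobolev space $H^2(\R^d)$, and
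\begin{equation}\label{system}
(-\Delta-z_\lambda)w=-V\varphi,\qquad \varphi=\Psi(-\Delta)w.
\end{equation}
\end{lemma}
\begin{proof}
We have $(z-z_\lambda)\widehat w=(\Phi(z)-\lambda)\widehat\varphi=-\widehat{V\varphi}\in L^2(\R^d)$, and $\Psi g=1$.
\end{proof}

\subsection{A virial identity}
In order to allow unbounded wells without assuming any decay of eigenfunctions, we approximate the generator of dilations $x\cdot\nabla+d/2$ by the operators with bounded coefficients
\begin{equation*}
D_tw=\sum_{j=1}^d\Big(\frac{\sin(tx_j)}{t}\,\partial_jw+\frac{\cos(tx_j)}2\,w\Big),\qquad 0<t\leq1.
\end{equation*}

\begin{lemma}\label{lem:virial}
Let $F:[0,\infty)\to[0,\infty)$ be continuous, non-decreasing and concave, and $C^1$ on $(0,\infty)$. Then for every real $w\in H^2(\R^d)$,
\begin{equation}\label{virial}
\lim_{t\downarrow0}\langle F(-\Delta)w,D_tw\rangle=\int_{\R^d}zF'(z)|\widehat w|^2d\xi.
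\end{equation}
If $w$ has compact support, the left-hand side equals $\langle F(-\Delta)w,\,x\cdot\nabla w+\frac d2w\rangle$.
\end{lemma}
\begin{proof}
By concavity $F(z)\leq C(1+z)$, so $F(-\Delta)w$ is a real function in $L^2(\R^d)$. The $j$th term of $D_tw$ has Fourier transform
\begin{equation*}
\frac1{2t}\Big(\big(\xi_j-\tfrac t2\big)\widehat w(\xi-te_j)-\big(\xi_j+\tfrac t2\big)\widehat w(\xi+te_j)\Big).
\end{equation*}
Write $\xi^\pm=\xi\pm\frac t2e_j$ and $z^\pm=|\xi^\pm|^2$, so that $z^+-z^-=2t\xi_j$. We use Plancherel's theorem, replace $\xi$ by $\xi^+$ in the first term and by $\xi^-$ in the second, and take real parts. The contribution of the $j$th term to the scalar product in \eqref{virial} is then
\begin{equation}\label{jth}
\int_{\R^d}\xi_j^2\,\frac{F(z^+)-F(z^-)}{z^+-z^-}\,\mathrm{Re}\big(\overline{\widehat w(\xi^+)}\,\widehat w(\xi^-)\big)\,d\xi.
\end{equation}
Let $z^*=\max\{z^+,z^-\}\geq\xi_j^2$. Since $F$ is non-negative, non-decreasing and concave,
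\begin{equation*}
0\leq\xi_j^2\,\frac{F(z^+)-F(z^-)}{z^+-z^-}\leq\xi_j^2\,\frac{F(z^*)}{z^*}\leq F(z^*)\leq C(1+|\xi|^2).
\end{equation*}
As $t\downarrow0$, this weight tends to $\xi_j^2F'(|\xi|^2)$ almost everywhere, while $(1+|\xi|^2)^{1/2}\widehat w(\xi^\pm)$ tends to $(1+|\xi|^2)^{1/2}\widehat w(\xi)$ in $L^2(\R^d)$. Thus \eqref{jth} converges to $\int\xi_j^2F'(z)|\widehat w|^2d\xi$, and summing over $j$ gives \eqref{virial}. If $w$ has compact support, then $D_tw\to x\cdot\nabla w+\frac d2w$ in $L^2(\R^d)$.
\end{proof}

\subsection{Vanishing outside the well}
We can now prove the result on which the applications are based.

\begin{theorem}\label{thm:uc}
Let Assumption {\rm (A)} hold, let $\cK\subset\R^d$ be any Borel set, and let $v\in\R$. Suppose that $\varphi\in\Dom(\Phi(-\Delta))$ satisfies
\begin{equation*}
(\Phi(-\Delta)-v\mathbf 1_\cK)\varphi=\lambda\varphi.
\end{equation*}
If the companion of $\varphi$ vanishes almost everywhere on $\cK^c$, then $\varphi=0$.
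\end{theorem}
\begin{proof}
The real and imaginary parts of $\varphi$ satisfy the same hypotheses, so we may take $\varphi$ real. Suppose that $\varphi\neq0$. Then $w\neq0$ by \eqref{system}.

\medskip
\noindent
\emph{Step 1:} We derive two identities. By Lemma \ref{lem:comp},
\begin{equation*}
h:=-\Delta w-z_\lambda w-v\Psi(-\Delta)w=v\mathbf 1_\cK\varphi-v\varphi
\end{equation*}
vanishes almost everywhere on $\cK$. The gradient of a Sobolev function vanishes almost everywhere on the zero set of the function, so $w$ and $D_tw$ vanish almost everywhere on $\cK^c$. Hence $\langle h,w\rangle=0$, and $\langle h,D_tw\rangle=0$ for all $t$. The first equality reads
\begin{equation}\label{id1}
\int_{\R^d}\big(z-z_\lambda-v\Psi(z)\big)|\widehat w|^2d\xi=0.
\end{equation}
In the second we let $t\downarrow0$ and apply Lemma \ref{lem:virial} to $F(z)=z$, $F=1$ and $F=\Psi$. This gives
\begin{equation}\label{id2}
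\int_{\R^d}\big(z-vz\Psi'(z)\big)|\widehat w|^2d\xi=0.
\end{equation}

\medskip
\noindent
\emph{Step 2:} If $v\leq0$, the weight in \eqref{id2} is at least $z$, which contradicts $w\neq0$. Let $v>0$. Since
\begin{equation*}
(\lambda+v)\|\varphi\|_2^2=\langle\varphi,\Phi(-\Delta)\varphi\rangle+v\|\mathbf 1_{\cK^c}\varphi\|_2^2>0,
\end{equation*}
we have $\lambda+v>0$. Subtracting \eqref{id1} from \eqref{id2} and using \eqref{psi0} and \eqref{tangent}, we obtain
\begin{equation*}
0=\int_{\R^d}\Big(z_\lambda+v\big(\Psi(z)-z\Psi'(z)\big)\Big)|\widehat w|^2d\xi\geq(\lambda+v)\Psi(0)\|w\|_2^2>0,
\end{equation*}
which is again a contradiction.
\end{proof}

\section{The positive spectrum}
\subsection{Absence of embedded eigenvalues}
For $d\geq2$ a compact set has no cavities exactly when its complement is connected, and for $d=1$ exactly when it is an interval.

\begin{theorem}\label{thm:main}
Suppose that one of the following holds:
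\begin{enumerate}
\item $\cK\subset\R^d$ is compact and has no cavities;
\item $d\geq2$, and $\cK$ is a closed subset of a cone $\{x:x_d\geq c|x|\}$, $0<c<1$, such that $\cK^c$ is connected.
\end{enumerate}
Then for all $0<\alpha<2$, $m\geq0$ and $v\in\R$, the operator $H_{m,\alpha}=L_{m,\alpha}-v\mathbf 1_\cK$ has no positive eigenvalues. More generally, for every complete Bernstein function $\Phi$, the operator $\Phi(-\Delta)-v\mathbf 1_\cK$ has no eigenvalues in $(0,\sup\Phi)$.
\end{theorem}
\begin{proof}
Let $\varphi$ solve the eigenvalue equation with $\lambda=\Phi(k^2)$, $k>0$. By \eqref{system} its companion $w\in L^2(\R^d)$ satisfies $\Delta w+k^2w=0$ in the open set $\cK^c$. By Proposition \ref{prop:rellich}, $w$ vanishes outside a ball in case (1), and outside the cone in case (2). In both cases every component of $\cK^c$ meets this open set, so by analyticity $w=0$ on $\cK^c$. Theorem \ref{thm:uc} gives $\varphi=0$.
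\end{proof}

\begin{remark}
The same conclusion holds for an impenetrable obstacle, that is, for the Friedrichs extension of $L_{m,\alpha}$ on $C_{\rm c}^\infty(\cK^c)$ in $L^2(\cK^c)$. This case is much simpler. An eigenfunction $\varphi$, extended by zero to $\cK$, satisfies $(L_{m,\alpha}-\lambda)\varphi=0$ in $\cK^c$ in the sense of distributions. As above, its companion vanishes on $\cK^c$. Thus $\langle\varphi,g(-\Delta)\varphi\rangle=\langle\varphi,w\rangle=0$, and $\varphi=0$.
\end{remark}

\subsection{Absolute continuity and scattering}
The passage from eigenvalues to the continuous spectrum follows the usual limiting absorption scheme; see \cite{BN,ZCV} for these operators. For compactly supported potentials it is short, and we give it in full. For a ball $\cB$ and non-real $\zeta$, let
\begin{equation*}
\mathcal R(\zeta)=\mathbf 1_\cB(L_{m,\alpha}-\zeta)^{-1}\mathbf 1_\cB,
\end{equation*}
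which is a compact operator on $L^2(\cB)$.

\begin{proposition}\label{prop:lap}
Let $V$ be bounded, real and supported in $\cB$, and suppose that $H=L_{m,\alpha}+V$ has no positive eigenvalues. Then the following hold:
\begin{enumerate}
\item For every $\lambda>0$ the norm limits $\mathcal R(\lambda\pm i0)$ exist, and $1+V\mathcal R(\lambda\pm i0)$ is invertible. That is, the Lippmann--Schwinger equation is uniquely solvable.
\item The spectrum of $H$ in $(0,\infty)$ is purely absolutely continuous.
\item The wave operators for the pair $H$, $L_{m,\alpha}$ exist and map $L^2(\R^d)$ unitarily onto the spectral subspace of $H$ for $(0,\infty)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $k(\lambda)=\sqrt{z_\lambda}$ and define $\Gamma_\lambda:L^2(\cB)\to L^2(\bS^{d-1})$ by $\Gamma_\lambda f(\theta)=\widehat f(k(\lambda)\theta)$. In polar coordinates, the spectral measure of $L_{m,\alpha}$ compressed to $L^2(\cB)$ has the density
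\begin{equation*}
N(\lambda)=k(\lambda)^{d-1}k'(\lambda)\,\Gamma_\lambda^*\Gamma_\lambda,
\end{equation*}
which is smooth in operator norm on $(0,\infty)$. Hence $\mathcal R(\zeta)=\int_0^\infty(\lambda-\zeta)^{-1}N(\lambda)d\lambda$ extends norm continuously to $(0,\infty)$ from either half-plane, and $\mathrm{Im}\,\mathcal R(\lambda\pm i0)=\pm\pi N(\lambda)$.

Suppose that $f+Vu=0$, where $u=\mathcal R(\lambda\pm i0)f$. Then $\langle f,u\rangle=-\langle Vu,u\rangle$ is real, so $\Gamma_\lambda f=0$. Since $\widehat f$ is smooth and vanishes on the sphere $|\xi|=k(\lambda)$, the function $\widehat\varphi=\widehat f/(\Phi_{m,\alpha}(|\cdot|^2)-\lambda)$ is locally bounded and defines $\varphi\in\Dom(L_{m,\alpha})$. By dominated convergence $(L_{m,\alpha}-\lambda\mp i\varepsilon)^{-1}f\to\varphi$ as $\varepsilon\downarrow0$, so $u=\mathbf 1_\cB\varphi$. Therefore $(L_{m,\alpha}-\lambda)\varphi=f=-V\varphi$, which forces $\varphi=0$ and $f=0$. The Fredholm alternative gives (1).

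By the resolvent identity,
\begin{equation*}
\mathbf 1_\cB(H-\zeta)^{-1}\mathbf 1_\cB=\mathcal R(\zeta)\big(1+V\mathcal R(\zeta)\big)^{-1}.
\end{equation*}
By (1), this is uniformly bounded when $\mathrm{Re}\,\zeta$ lies in a compact interval $I\subset(0,\infty)$ and $0<|\mathrm{Im}\,\zeta|\leq1$. As $\cB$ can be taken arbitrarily large, Stone's formula gives (2). The same bound shows that $|V|^{1/2}$ is both $H$-smooth and $L_{m,\alpha}$-smooth on every such $I$, and (3) follows from \cite[Ths. XIII.30--31]{RS}.
\end{proof}

\begin{corollary}\label{cor:ac}
If $\cK$ is compact and has no cavities, then {\rm (1)--(3)} of Proposition \ref{prop:lap} hold for $H_{m,\alpha}$, for every $v\in\R$.
\end{corollary}

Taking $m=0$ and $v=qk^{2s}$, we see that the Lippmann--Schwinger equation for the fractional Helmholtz equation $(-\Delta)^su=k^{2s}(1+q\mathbf 1_\cK)u$ has no exceptional frequencies, for any real constant $q$.

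\subsection{Wells with a cavity}
Next we show that the topological hypothesis is needed. The construction uses the kernel $Q_\lambda$, which is absent for the Laplacian.

\begin{theorem}\label{thm:shell}
Let $d\geq1$, $0<\alpha<2$, $m\geq0$ and $\lambda>0$. There exist $0<r_1<r_2$ and $v>0$ such that $\lambda$ is an eigenvalue of $H_{m,\alpha}$ with $\cK=\{r_1\leq|x|\leq r_2\}$.
\end{theorem}
\begin{proof}
Let $u_1$ be the regular solution of $u''+\frac{d-1}ru'+k^2u=0$ with $u_1(0)=1$, $u_1'(0)=0$. Let $u_2$ be a real solution on $(0,\infty)$ with $r^{d-1}(u_1'u_2-u_1u_2')=1$. Fix a positive zero $r_0$ of $u_1$; it is simple. Put
\begin{equation*}
P(x,y)=\frac{u_1(|x|\wedge|y|)\,u_2(|x|\vee|y|)}{|\bS^{d-1}|},\qquad
T(x,y)=a_\lambda P(x,y)+Q_\lambda(|x-y|).
\end{equation*}
For $d=1$ we have $|\bS^0|=2$, and radial means even.

\medskip
\noindent
\emph{Step 1:} Let $0<\varepsilon<r_0/2$ and $\cS=\{r_0-\varepsilon\leq|x|\leq r_0+\varepsilon\}$. On $\cS\times\cS$ we have $P=O(\varepsilon)$, while $Q_\lambda(|x-y|)\geq Q_\lambda(4r_0)>0$. Fix $\varepsilon$ so small that $T>0$ on $\cS\times\cS$ and $r_0$ is the only zero of $u_1$ in $[r_0-\varepsilon,r_0+\varepsilon]$. Since $P$ is bounded there and $Q_\lambda(|\cdot|)$ is integrable, this kernel defines a compact self-adjoint operator $T$ on $L^2(\cS)$. For $r\in[r_0-\varepsilon,r_0]$ let
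\begin{equation*}
\cK_r=\{r\leq|x|\leq r+\varepsilon\},\qquad T_r=\mathbf 1_{\cK_r}T\mathbf 1_{\cK_r}.
\end{equation*}
The projections $\mathbf 1_{\cK_r}$ are strongly continuous in $r$ and $T$ is compact, so $T_r$ is norm continuous.

By the Perron--Frobenius theorem for strictly positive kernels, the largest eigenvalue $\tau_r>0$ of $T_r$ is simple, with a normalized eigenfunction $f_r$ which is positive almost everywhere on $\cK_r$ and zero elsewhere. By simplicity $f_r$ is radial and depends continuously on $r$. The function $u_1(|x|)$ has one sign in the interior of $\cK_{r_0-\varepsilon}$, and the opposite sign in the interior of $\cK_{r_0}$. Hence there is $r_1\in(r_0-\varepsilon,r_0)$ such that $f=f_{r_1}$ satisfies
\begin{equation}\label{orth}
\int_{\R^d}f(y)u_1(|y|)\,dy=0.
\end{equation}

\medskip
\noindent
\emph{Step 2:} Let $w(x)=\int P(x,y)f(y)dy$, $x\in\R^d$. By variation of constants $(-\Delta-k^2)w=f$, and by \eqref{orth} $w$ vanishes for $|x|>r_1+\varepsilon$. Thus
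\begin{equation*}
\varphi=a_\lambda w+Q_\lambda(|\cdot|)*f
\end{equation*}
belongs to $L^2(\R^d)$, and \eqref{res} gives $(\Phi_{m,\alpha}(|\xi|^2)-\lambda)\widehat\varphi=\widehat f$ almost everywhere. So $\varphi\in\Dom(L_{m,\alpha})$ and $(L_{m,\alpha}-\lambda)\varphi=f$. On $\cK=\cK_{r_1}$ we have $\varphi=Tf=\tau_{r_1}f$. Therefore $f=v\mathbf 1_\cK\varphi$ with $v=1/\tau_{r_1}$, and $\varphi$ is the required eigenfunction.
\end{proof}

\begin{remark}
Let $d\geq2$. If an arbitrarily thin radial channel is drilled through this shell, then by Theorem \ref{thm:main} all positive eigenvalues disappear, and no change of the depth can bring any of them back.
\end{remark}

\section{Exact decay of bound states}
In this section $m>0$ and $\lambda<0$. Put $\kappa=\sqrt{-z_\lambda}\in(0,M]$, see \eqref{zl}. By \eqref{res}, the convolution kernel of $(L_{m,\alpha}-\lambda)^{-1}$ is $G_\lambda(|x|)$, where
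\begin{equation*}
G_\lambda=a_\lambda Y_{\kappa^2}+Q_\lambda.
\end{equation*}

\begin{lemma}\label{lem:ratio}
Let $F=G_\lambda$ or $F=Y_{\kappa^2}$, and let $f\in L^1(\R^d)$ have compact support. Then, uniformly in $\theta\in\bS^{d-1}$,
\begin{equation*}
\lim_{r\to\infty}\frac1{F(r)}\int_{\R^d}F(|r\theta-y|)f(y)\,dy=\int_{\R^d}e^{\kappa\theta\cdot y}f(y)\,dy.
\end{equation*}
\end{lemma}
\begin{proof}
By \eqref{yukawa}--\eqref{Q}, in both cases $F(r)=\int e^{-rp}\beta(dp)$ for a positive measure $\beta$ with $\min\supp\beta=\kappa$. For every $\delta>0$,
\begin{equation*}
0\leq-\frac{F'(r)}{F(r)}-\kappa\leq\delta+\frac{\int_{p>\kappa+\delta}p\,e^{-r(p-\kappa-\delta/2)}\beta(dp)}{\beta([\kappa,\kappa+\delta/2])},
\end{equation*}
and the last term tends to zero as $r\to\infty$. Thus $F'/F\to-\kappa$, and $F(r+t)/F(r)\to e^{-\kappa t}$ locally uniformly in $t$. It remains to use $|r\theta-y|=r-\theta\cdot y+O(1/r)$ for $y\in\supp f$.
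\end{proof}

The limit in the next theorem is immediate from the lemma, and for the ground state it is clearly positive. The content of the theorem is that no cancellation in an excited state can make it vanish identically.

\begin{theorem}\label{thm:decay}
Let $m>0$, and let $\cK$ be compact without cavities. If $\varphi$ is an eigenfunction of $H_{m,\alpha}$ with eigenvalue $\lambda<0$, then uniformly in $\theta\in\bS^{d-1}$
\begin{equation*}
\lim_{r\to\infty}\frac{\varphi(r\theta)}{G_\lambda(r)}=\cA(\theta):=v\int_\cK e^{\kappa\theta\cdot y}\varphi(y)\,dy,
\end{equation*}
and $\cA\not\equiv0$. If $d\geq2$, then $\cA(\theta)\neq0$ for almost every $\theta$.
\end{theorem}
\begin{proof}
Let $f=v\mathbf 1_\cK\varphi$. Then $\varphi=G_\lambda(|\cdot|)*f$, and Lemma \ref{lem:ratio} gives the limit. By \eqref{system} the companion of $\varphi$ is $w=Y_{\kappa^2}(|\cdot|)*f$, so also $w(r\theta)/Y_{\kappa^2}(r)\to\cA(\theta)$ uniformly.

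Suppose that $\cA\equiv0$. Outside a ball containing $\cK$, the function $w$ is a square integrable solution of $\Delta w=\kappa^2w$. If $d\geq2$, its coefficient along a spherical harmonic of degree $\ell$ is therefore $c\,r^{1-d/2}K_{\ell+d/2-1}(\kappa r)$ for some constant $c$. This coefficient is $o(Y_{\kappa^2}(r))$, while $K_{\ell+d/2-1}(t)/K_{d/2-1}(t)\to1$ as $t\to\infty$. Hence $c=0$. If $d=1$, then $w$ is a multiple of $Y_{\kappa^2}(|x|)$ on each of the two half-lines, and again the multiples are zero. So $w$ vanishes outside a ball, and by analyticity on all of $\cK^c$. Theorem \ref{thm:uc} gives $\varphi=0$, a contradiction. The last statement follows since $\cA$ is real analytic on the sphere.
\end{proof}

\section{Extension to wells of variable depth}
Finally we show that the absence of embedded eigenvalues does not depend on the bottom of the well being exactly flat. Throughout this section $\cK\subset\overline{\cB}_R$ is compact and has no cavities, and
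\begin{equation*}
H=L_{m,\alpha}-W\mathbf 1_\cK,
\end{equation*}
where $W$ is real and bounded on $\cK$. Let $\varphi$ be a real solution of $H\varphi=\lambda\varphi$ with $\lambda>0$. As in the proof of Theorem \ref{thm:main}, its companion $w\in H^2(\R^d)$ is supported in $\cK$, and by \eqref{system}
\begin{equation}\label{Weq}
(-\Delta-k^2)w=W\,\Psi(-\Delta)w\quad\mbox{almost everywhere on }\cK.
\end{equation}
Put
\begin{equation*}
\eta=\max\{1-s,\tfrac12\},\qquad \widetilde w=x\cdot\nabla w+\big(\tfrac d2-\eta\big)w.
\end{equation*}
The function $\widetilde w\in H^1(\R^d)$ is also supported in $\cK$. By Lemma \ref{lem:virial} and \eqref{psibounds},
\begin{equation}\label{sign}
\langle\Psi(-\Delta)w,\widetilde w\rangle=\int_{\R^d}\big(z\Psi'(z)-\eta\Psi(z)\big)|\widehat w|^2d\xi\leq0.
\end{equation}

\begin{theorem}\label{thm:var}
Let $W$ be strictly positive and $C^1$ on an open, possibly disconnected, set $\cU\supset\cK$, and suppose that
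\begin{equation*}
R\,|\nabla W|\leq\tfrac14\min\{\alpha,1\}\,W\quad\mbox{on }\cK.
\end{equation*}
Then $H$ has no positive eigenvalues, and {\rm (1)--(3)} of Proposition \ref{prop:lap} hold.
\end{theorem}
\begin{proof}
Let $\rho=1/W$ and $\varepsilon=\frac14\min\{\alpha,1\}$. Then $R|\nabla\rho|\leq\varepsilon\rho$ on $\cK$, and $1-\eta=2\varepsilon$. Multiplying \eqref{Weq} by $\rho\widetilde w$ and using \eqref{sign}, we get
\begin{equation*}
J:=\int_\cK\rho\,\widetilde w\,(-\Delta-k^2)w\,dx\leq0.
\end{equation*}
Since $w$ has compact support in $\cU$, we can integrate by parts to obtain
\begin{align*}
J={}&(1-\eta)\int\rho|\nabla w|^2dx+\int\Big((x\cdot\nabla w)(\nabla\rho\cdot\nabla w)-\tfrac12(x\cdot\nabla\rho)|\nabla w|^2\Big)dx\\
&+\big(\tfrac d2-\eta\big)\int w\,\nabla\rho\cdot\nabla w\,dx+k^2\int\big(\eta\rho+\tfrac12x\cdot\nabla\rho\big)w^2dx.
\end{align*}
Write $I_0=\int\rho w^2dx$ and $I_1=\int\rho|\nabla w|^2dx$. For a unit vector $e$ the map $y\mapsto2(y\cdot e)e-y$ is an isometry. So the second integrand is at most $\frac12|x||\nabla\rho||\nabla w|^2$ in absolute value, and the second term is at least $-\frac\varepsilon2I_1$. Next, $\int\mathrm{div}(\rho w^2x)\,dx=0$ gives $(d-\varepsilon)I_0\leq2R\sqrt{I_0I_1}$, that is,
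\begin{equation}\label{poincare}
\sqrt{I_0}\leq\frac{2R}{d-\varepsilon}\sqrt{I_1}.
\end{equation}
As $|\frac d2-\eta|\leq\frac d2$, the third term is in absolute value at most
\begin{equation*}
\frac{d\varepsilon}{2R}\sqrt{I_0I_1}\leq\frac{d\varepsilon}{d-\varepsilon}\,I_1\leq\frac{4\varepsilon}3I_1.
\end{equation*}
Altogether,
\begin{equation*}
0\geq J\geq\frac\varepsilon6\,I_1+k^2\Big(\eta-\frac\varepsilon2\Big)I_0.
\end{equation*}
Hence $w=0$ and $\varphi=0$.
\end{proof}

\begin{remark}
Locally constant $W$ are allowed. Thus the theorem covers $V=-\sum_{j=1}^nv_j\mathbf 1_{\cK_j}$ with arbitrary $v_1,\dots,v_n>0$, whenever the $\cK_j$ are disjoint compact sets whose union has no cavities.
\end{remark}

For $\alpha\geq1$ we can also perturb the depth by rough functions.

\begin{theorem}\label{thm:Lp}
Let $\alpha=1$ and $p=\infty$, or let $1<\alpha<2$ and $\max\{2,\frac d{\alpha-1}\}<p\leq\infty$. There is $\delta>0$, depending only on $d,m,\alpha,p,R$, with the following property. If
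\begin{equation*}
\|W-v\|_{L^p(\cK)}<\delta\quad\mbox{for some constant }v\geq0,
\end{equation*}
then $H$ has no positive eigenvalues, and {\rm (1)--(3)} of Proposition \ref{prop:lap} hold.
\end{theorem}
\begin{proof}
Now $\eta=\frac12$. The constants $C_j$ below depend only on $d,m,\alpha,p,R$. Let $q=(W-v)\mathbf 1_\cK$ and $\mathcal E=\|\nabla w\|_2^2+k^2\|w\|_2^2$. By \eqref{Weq}, $(-\Delta-k^2)w-v\Psi(-\Delta)w=q\varphi$ on $\cK$, and by Lemma \ref{lem:virial}, $\langle(-\Delta-k^2)w,\widetilde w\rangle=\frac12\mathcal E$. Therefore \eqref{sign} gives
\begin{equation*}
\tfrac12\mathcal E\leq\langle q\varphi,\widetilde w\rangle\leq\|q\varphi\|_2\|\widetilde w\|_2.
\end{equation*}
Inequality \eqref{poincare} with $\rho=1$ and $\varepsilon=0$ reads $\|w\|_2\leq\frac{2R}d\|\nabla w\|_2$. It follows that $\|\widetilde w\|_2\leq2R\sqrt{\mathcal E}$ and, using \eqref{psibounds}, that
\begin{equation*}
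\|\varphi\|_{H^{\alpha-1}}^2=\int_{\R^d}(1+z)^{\alpha-1}\Psi(z)^2|\widehat w|^2d\xi\leq C_1\int_{\R^d}(1+z+k^2)|\widehat w|^2d\xi\leq C_2\,\mathcal E.
\end{equation*}
By the H\"older and Sobolev inequalities, $\|q\varphi\|_2\leq C_3\|q\|_p\|\varphi\|_{H^{\alpha-1}}$. Thus $\mathcal E\leq C_4\|q\|_p\,\mathcal E$, and with $\delta=1/C_4$ we conclude that $w=0$ and $\varphi=0$.
\end{proof}

\begin{remark}
The number $\delta$ is independent of the depth, the energy and the shape of $\cK\subset\overline{\cB}_R$. If $\alpha>1$ and $\partial\cK$ has measure zero, the theorem applies to the smooth potentials $-v\chi$, for every $v>0$ and every real $\chi\in C_{\rm c}^\infty(\mathrm{int}\,\cK)$ close enough to $\mathbf 1_\cK$ in $L^p$. For $\alpha\leq1$ our results do not cover deep wells with smooth edges.
\end{remark}

\end{document}
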